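\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\hp}{\hat p}
\newcommand{\tX}{\tilde X}
\newcommand{\tx}{\tilde x}
\newcommand{\tY}{\tilde Y}
\newcommand{\RR}{\mathbb R}
\newcommand{\dd}{\mathrm d}

\title{A short proof of the asymptotic minimaxity of linear predictive densities for non-parametric regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the prediction of $m$ future observations from $n$ past ones in Gaussian non-parametric regression, under Kullback--Leibler loss and an ellipsoid constraint. Xu and Liang showed that, under two side conditions, the minimax risk $R$ is asymptotically equivalent to the minimax risk $R_L$ among Bayes rules for Gaussian priors. We give a short, self-contained proof based on Markov's inequality, one variance calculation and the bound $\log u\le u$. It yields the finite-sample inequality $1-3(mR_L)^{-1/4}\le R/R_L\le1$ and removes both side conditions.
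\end{abstract}

\section{Introduction}

Suppose that an unknown function $f\in\mathcal L^2[0,1]$ is observed with noise on a regular grid,
\begin{equation}\label{eq:reg}
Y(t_i)=f(t_i)+\varepsilon_i,\qquad t_i=i/n,\quad i=1,\dots,n,
\end{equation}
where the errors are independent $N(0,1)$ variables. From the data $Y$ we wish to predict an independent vector $\tY$, generated in the same way on a regular grid of $m\ge n$ points. A predictive density $\hp(\tilde y\mid y)$ is judged by its Kullback--Leibler (KL) risk per future observation,
\[
R(f,\hp)=\frac1m E_f\log\frac{p(\tY\mid f)}{\hp(\tY\mid Y)}.
\]

For estimation under $\mathcal L^2$ loss, Pinsker \cite{Pin} proved that linear rules are asymptotically minimax when the coefficients of $f$ lie in an ellipsoid $\Theta=\{\theta:\sum a_i^2\theta_i^2\le C\}$; see Belitser and Levit \cite{BL} and Allard \cite{All} for later treatments. For prediction in parametric models, Bayes and minimax rules were studied by Aitchison \cite{Ait}, Liang and Barron \cite{LB} and George, Liang and Xu \cite{GLX}. Xu and Liang \cite{XL} obtained the predictive counterpart of Pinsker's theorem. Let $R(\Theta)$ be the minimax KL risk, and let $R_L(\Theta)$ be the minimax risk among \emph{linear} predictive densities, that is, Bayes rules for centered Gaussian priors with diagonal covariance. Their main result, \cite[Theorem 4.2]{XL}, states that $R(\Theta)/R_L(\Theta)\to1$ as $n\to\infty$, provided that
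\begin{equation}\label{eq:XL}
m=O(n)\qquad\text{and}\qquad(\log n)\sum_{i=1}^n a_i^4\tilde\theta_i^4=o(1),
\end{equation}
where the $\tilde\theta_i^2$ are the optimal prior variances. Yano and Komaki \cite{YK} extended this to infinite sequence models, keeping the same side conditions and quoting the theorem of \cite{XL} for the lower bound. In the related problem with no past data, Mourtada \cite{Mou} determined the minimax risk over ellipsoids up to constant factors.

The difficulty in the lower bound is that a Gaussian prior is not supported on $\Theta$. The proof in \cite{XL}, which follows \cite{BL}, bounds the risk of a competing rule outside $\Theta$ and shows that this region contributes little. It uses a complete class theorem \cite{BGX}, moment bounds on the complement of $\Theta$, an exponential inequality for Gaussian quadratic forms, and a comparison of the resulting error terms with $R_L(\Theta)$.

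The proof given here needs none of these steps, because it never evaluates the competing rule outside $\Theta$. The total risk $mR$ of a Bayes rule cannot be improved by much on any set of appreciable prior probability. For a Gaussian prior, that risk is also nearly constant in $\theta$, in the sense that its variance is at most its mean. It is therefore enough for the prior to give $\Theta$ a small probability, and Markov's inequality provides this. The first of these principles is well known in universal coding, from the converse theorems of Rissanen \cite{Ris}, Merhav and Feder \cite{MF} and, for general priors, Feder and Merhav \cite{FM}. It rests on the likelihood-ratio identity behind Barron's no-hypercompression inequality \cite{Bar}, and No and Weissman \cite{NW} have applied it to filtering. The device of slightly shrinking the optimal prior goes back to Pinsker. Our contribution is to combine these ideas with the variance bound.

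Section \ref{sec:seq} sets up the sequence model in which the theorem is stated. Section \ref{sec:lin} rederives the linear minimax risk found in \cite{XL}, so that no result of that paper has to be assumed. Section \ref{sec:main} proves the theorem without the conditions \eqref{eq:XL}. Section \ref{sec:ex} treats three examples, including one in which \eqref{eq:XL} fails.

\section{Reduction to a Gaussian sequence model}\label{sec:seq}

As in \cite{XL}, take $f=\sum_{i=1}^n\theta_i\phi_i$, where the matrices $\Phi_A$ and $\Phi_B$ of values of the basis functions on the two grids satisfy $\Phi_A^t\Phi_A=nI_n$ and $\Phi_B^t\Phi_B=mI_n$. Then $X=\Phi_A^tY/n$ and $\tX=\Phi_B^t\tY/m$ are independent given $\theta$, with
\begin{equation}\label{eq:seq}
X\sim N(\theta,n^{-1}I_n),\qquad \tX\sim N(\theta,m^{-1}I_n).
\end{equation}
Here $X$ determines $Y$, while $\tY$ is equivalent to $\tX$ together with an independent residual of known distribution. Integrating the residual out of a predictive density cannot increase the KL risk, and appending its true density leaves the risk unchanged. The models \eqref{eq:reg} and \eqref{eq:seq} thus have the same minimax risk, as observed in \cite[Theorem 2.1]{XL}.

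From now on we work in \eqref{eq:seq}, with parameter space
\[
\Theta=\Big\{\theta\in\RR^n:\sum_{i=1}^n a_i^2\theta_i^2\le C\Big\},\qquad C>0,\quad 0<a_1\le a_2\le\cdots.
\]
A predictive density is a measurable function $\hp(\tx\mid x)\ge0$ whose integral over $\tx$ is one for every $x$. It is convenient to use the total risk $\rho$, so that
\[
\rho(\theta,\hp)=E_\theta\log\frac{p(\tX\mid\theta)}{\hp(\tX\mid X)}\in[0,\infty],\qquad
R(\Theta)=\frac1m\inf_{\hp}\sup_{\theta\in\Theta}\rho(\theta,\hp).
\]

\section{Linear minimax risk}\label{sec:lin}

For $s\in[0,\infty)^n$, let $\pi_s=N(0,\operatorname{diag}(s_1,\dots,s_n))$. The linear predictive density $\hp_s(\tx\mid x)$ is the conditional density of $\tX$ given $X=x$ when $\theta\sim\pi_s$. The linear minimax risk is
\[
R_L(\Theta)=\frac1m\inf_s\sup_{\theta\in\Theta}\rho(\theta,\hp_s).
\]
Everything can be expressed through the functions
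\[
g(t)=\frac12\log\Big(1+\frac{mt}{1+nt}\Big),\quad t\ge0,\qquad\qquad G(s)=\sum_{i=1}^n g(s_i).
\]
Since
\[
g'(t)=\frac{m}{2(1+nt)(1+(n+m)t)},
\]
the function $g$ is increasing and strictly concave, with $g(0)=0$. The formula for $g'$ and concavity give, respectively,
\begin{equation}\label{eq:g}
2tg'(t)\le1\qquad\text{and}\qquad tg'(t)\le g(t).
\end{equation}

The first lemma says that the risk of $\hp_s$, as a function of $(\theta_1^2,\dots,\theta_n^2)$, is the tangent plane to $G$ at $s$.

\begin{lemma}\label{lem:risk}
For all $s\in[0,\infty)^n$ and $\theta\in\RR^n$,
\begin{equation}\label{eq:risk}
\rho(\theta,\hp_s)=G(s)+\sum_{i=1}^n g'(s_i)(\theta_i^2-s_i).
\end{equation}
\end{lemma}

\begin{proof}
The risk is a sum over coordinates, so consider one coordinate and drop its index. The predictive distribution is $N(cx,\sigma^2)$, where $c=ns/(1+ns)$ and $\sigma^2=1/m+c/n$. Because $c(1-c)/n=(1-c)^2s$,
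\[
E_\theta(\tX-cX)^2=\frac1m+\frac{c^2}{n}+(1-c)^2\theta^2=\sigma^2+(1-c)^2(\theta^2-s).
\]
Hence the risk is
\[
\frac12\log(m\sigma^2)-\frac12+\frac{E_\theta(\tX-cX)^2}{2\sigma^2}
=\frac12\log(m\sigma^2)+\frac{(1-c)^2}{2\sigma^2}(\theta^2-s),
\]
which equals $g(s)+g'(s)(\theta^2-s)$.
\end{proof}

Let $s^*$ maximize $G$ over the compact convex set $K=\{s\in[0,\infty)^n:\sum a_i^2s_i\le C\}$, and put $L=G(s^*)>0$.

\begin{theorem}\label{thm:lin}
We have $mR_L(\Theta)=L$, and $\hp_{s^*}$ is minimax among linear predictive densities.
\end{theorem}

\begin{proof}
If $\theta\in\Theta$, then $(\theta_i^2)\in K$. The derivative of $G$ at its maximizer $s^*$ in the direction of this point is at most zero, so \eqref{eq:risk} gives $\rho(\theta,\hp_{s^*})\le L$. Conversely, a concave function lies below its tangent planes. At the point $\theta=(\sqrt{s_i^*})\in\Theta$, we therefore have $\rho(\theta,\hp_s)\ge G(s^*)=L$ for every $s$.
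\end{proof}

\begin{remark}
The variances $s_i^*$ are the $\tilde\theta_i^2$ in \eqref{eq:XL}. Indeed, $\sum a_i^2s_i^*=C$, and for some Lagrange multiplier $\lambda>0$,
\begin{equation}\label{eq:kkt}
2g'(s_i^*)\le a_i^2/\lambda,\qquad\text{with equality if }s_i^*>0.
\end{equation}
Writing $v_k=1/k$ and solving the quadratic equation gives the formula of \cite{XL},
\[
s_i^*=\frac12\Bigg[(v_n-v_{n+m})\sqrt{1+\frac{4\lambda/a_i^2}{v_n-v_{n+m}}}-(v_n+v_{n+m})\Bigg]_+ .
\]
Our proof does not use this formula.
\end{remark}

\section{Asymptotic minimax risk}\label{sec:main}

We now compare $\hp_s$ with an arbitrary rule. The following lemma is a conditional form of the coding argument credited in the Introduction.

\begin{lemma}\label{lem:gain}
For every $s\in[0,\infty)^n$ and every predictive density $\hp$ whose risk is bounded on $\Theta$,
\[
\int_\Theta\big[\rho(\theta,\hp_s)-\rho(\theta,\hp)\big]\,\pi_s(\dd\theta)\le1.
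\]
\end{lemma}

\begin{proof}
Let $U=\hp(\tX\mid X)/\hp_s(\tX\mid X)$. For $\theta\in\Theta$, the integrand is $E_\theta\log U\le E_\theta U$. As $U\ge0$, the integral is at most $\int_{\RR^n}E_\theta U\,\pi_s(\dd\theta)$, which is the mean of $U$ when $\theta\sim\pi_s$. Under that law, $\tX$ has conditional density $\hp_s(\cdot\mid X)$ given $X$. Hence $E(U\mid X)=\int\hp(\tx\mid X)\,\dd\tx=1$.
\end{proof}

We can now prove the main result. Its second assertion contains \cite[Theorem 4.2]{XL}.

\begin{theorem}\label{thm:main}
For all $n$, $m$, $C$ and $(a_i)$,
\begin{equation}\label{eq:main}
1-\frac{3}{(mR_L(\Theta))^{1/4}}\le\frac{R(\Theta)}{R_L(\Theta)}\le1.
\end{equation}
If $C$ and $(a_i)$ are fixed, then, uniformly in $m\ge n$, we have $mR_L(\Theta)\to\infty$ and
\[
\lim_{n\to\infty}\frac{R(\Theta)}{R_L(\Theta)}=1.
\]
\end{theorem}

\begin{proof}
The upper bound in \eqref{eq:main} holds by definition. The lower bound is trivial if $L=mR_L(\Theta)\le1$, so let $L>1$. Put $\epsilon=L^{-1/4}$ and $s=(1-\epsilon)s^*$, and draw $\theta$ from $\pi_s$. Concavity of $G$ gives $(1-\epsilon)L\le G(s)\le L$. Since $E\sum a_i^2\theta_i^2\le(1-\epsilon)C$, Markov's inequality gives
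\[
\pi_s(\Theta)\ge\epsilon.
\]
By \eqref{eq:risk}, the variable $W=G(s)-\rho(\theta,\hp_s)$ is a sum of independent centered terms. As $\operatorname{Var}(\theta_i^2)=2s_i^2$, the two inequalities in \eqref{eq:g} give
\[
EW^2=\sum_{i=1}^n2s_i^2g'(s_i)^2\le\sum_{i=1}^n g(s_i)\le L.
\]
Now let $\hp$ be any predictive density with $r=\sup_{\theta\in\Theta}\rho(\theta,\hp)<\infty$. For $\theta\in\Theta$,
\[
G(s)-r\le W+\big[\rho(\theta,\hp_s)-\rho(\theta,\hp)\big].
\]
Integrating over $\Theta$ and applying Lemma \ref{lem:gain}, we get
\[
\pi_s(\Theta)\,\big(G(s)-r\big)\le E|W|+1\le\sqrt L+1\le2\sqrt L.
\]
Therefore
\[
r\ge(1-\epsilon)L-\frac{2\sqrt L}{\epsilon}=L-3L^{3/4},
\]
and taking the infimum over $\hp$ proves \eqref{eq:main}.

It remains to see that $L\to\infty$. For $k\le n$, the vector whose first $k$ entries equal $\tau_k=C/(ka_k^2)$, and whose other entries vanish, belongs to $K$. Thus, for $m\ge n$,
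\begin{equation}\label{eq:L}
L\ge k\,g(\tau_k)\ge\frac k2\log\Big(1+\frac{n\tau_k}{1+n\tau_k}\Big).
\end{equation}
For fixed $k$, the right-hand side does not involve $m$ and tends to $\frac k2\log2$ as $n\to\infty$. Since $k$ is arbitrary, the proof is complete.
\end{proof}

\begin{remark}
The standing assumption $m\ge n$ comes from the regression design. In the sequence model it can also be dropped, as the Appendix shows.
\end{remark}

\section{Examples}\label{sec:ex}

We apply Theorem \ref{thm:main} to the two parameter spaces considered in \cite{XL}, and then to one that their theorem does not cover. Throughout, $C$ is fixed and $m\ge n$.

\begin{example}
Let $\Theta$ be the $\mathcal L^2$ ball, so that $a_1=\dots=a_n=1$. Symmetry and concavity give $s_i^*=C/n$, whence
\[
L=\frac n2\log\Big(1+\frac{mC}{n(1+C)}\Big)\ge\frac n2\log\frac{1+2C}{1+C}.
\]
By \eqref{eq:main}, $R(\Theta)/R_L(\Theta)=1-O(n^{-1/4})$. In particular, for $m=n$,
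\[
R(\Theta)=\frac12\log\frac{1+2C}{1+C}+O(n^{-1/4}).
\]
\end{example}

\begin{example}
Let $\Theta$ be the Sobolev ellipsoid with $a_{2i-1}=a_{2i}=(2i)^\alpha$, where $\alpha>0$. For $k=\lfloor n^{1/(2\alpha+1)}\rfloor$ we have $n\tau_k\ge4^{-\alpha}C$. By \eqref{eq:L}, $L$ is at least a constant multiple of $n^{1/(2\alpha+1)}$, and so
\[
R(\Theta)/R_L(\Theta)=1-O\big(n^{-1/(8\alpha+4)}\big).
\]
\end{example}

\begin{example}
Let $a_i=e^{\alpha i}$ with $\alpha>0$, the exponential ellipsoid discussed in \cite{YK}. For $k=\lfloor(\log n)/(4\alpha)\rfloor$ we have $n\tau_k\to\infty$. Hence $L$ is at least a constant multiple of $\log n$, and
\[
R(\Theta)/R_L(\Theta)=1-O\big((\log n)^{-1/4}\big).
\]
Here \eqref{eq:XL} cannot hold. To see this, suppose that $m=O(n)$, and let $N$ be the largest index with $s_N^*>0$. By \eqref{eq:kkt} and $s_1^*\le C/a_1^2$,
\[
\frac{a_N^2}{a_1^2}\le\frac{g'(s_N^*)}{g'(s_1^*)}\le\frac{g'(0)}{g'(C/a_1^2)}=O(n^2),
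\]
so $N=O(\log n)$. The Cauchy--Schwarz inequality gives $\sum a_i^4(s_i^*)^2\ge C^2/N$, which contradicts the second condition in \eqref{eq:XL}.
\end{example}

\appendix
\renewcommand{\thesection}{A}
\setcounter{section}{1}
\setcounter{lemma}{0}
\section*{Appendix: Small future samples}

This appendix is not needed for Theorem \ref{thm:main}. It extends the limit there to all $m\ge1$ in the model \eqref{eq:seq}. We show the dependence on $m$ by writing $R^{(m)}$, $R_L^{(m)}$ and $g_m$.

\begin{proposition}
If $C$ and $(a_i)$ are fixed, then $\inf_{m\ge1}R^{(m)}/R_L^{(m)}\to1$ as $n\to\infty$.
\end{proposition}

\begin{proof}
Fix $\eta\in(0,1)$. For $m\ge\eta n$, the bound \eqref{eq:L} holds with $\eta n\tau_k$ in the numerator. Hence $L\to\infty$ uniformly in this range, and \eqref{eq:main} gives
\[
\beta_n=\inf_{m\ge\eta n}R^{(m)}/R_L^{(m)}\longrightarrow1.
\]
For $m<\eta n$, choose an integer $j$ such that $M=jm\in[\eta n,2\eta n]$. Given a rule $\hp$ for future sample size $m$, predict at size $M$ by the law of the average of $j$ independent draws from $\hp(\cdot\mid x)$. The corresponding average of draws from $N(\theta,m^{-1}I_n)$ has law $N(\theta,M^{-1}I_n)$. KL divergence is additive over products and does not increase under measurable maps, so the new rule has total risk at most $j\rho(\theta,\hp)$. Thus $R^{(M)}\le R^{(m)}$.

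Next, the inequalities $u/(1+u)\le\log(1+u)\le u$ give
\[
\frac{g_m(t)}{m}\le\frac{t}{2(1+nt)}\le\frac{(1+2\eta)\,t}{2(1+(n+M)t)}\le(1+2\eta)\frac{g_M(t)}{M}.
\]
By Theorem \ref{thm:lin}, $R_L^{(m)}\le(1+2\eta)R_L^{(M)}$. It follows that $R^{(m)}/R_L^{(m)}\ge\beta_n/(1+2\eta)$ for every $m\ge1$. Let $n\to\infty$ and then $\eta\to0$.
\end{proof}

\end{document}
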